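\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dic}{\vec{\chi}}

\title{A simpler proof for directed subdivisions with congruence constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Steiner's theorem that every digraph of sufficiently large dichromatic number contains a subdivision of a given digraph $F$ whose paths have prescribed lengths modulo prescribed integers.

The proof is self-contained and needs no tool beyond those used for subdivisions without length constraints. It replaces an arc of modulus $q$ by a pendant path of $q-1$ unconstrained arcs and applies induction on the sum of the moduli.
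\end{abstract}

\maketitle

\section{Introduction}

A \emph{subdivision} of a digraph $F$ is obtained by choosing distinct \emph{branch-vertices} $b_u$, $u\in V(F)$, and joining $b_u$ to $b_w$ by a directed path $P_e$ for each arc $e=(u,w)$. The internal vertices of $P_e$ must be neither branch-vertices nor vertices of the other paths. Subdivisions of undirected graphs are defined analogously.

By a theorem of Mader~\cite{mader}, large average degree, and therefore also large chromatic number, forces a subdivision of any fixed graph. Thomassen showed that under the second assumption one can even dictate the residues of the path lengths.

\begin{theorem}[Thomassen~\cite{thomassen}]\label{thm:thomassen}
Suppose each edge $e$ of a graph $F$ carries integers $r_e$ and $q_e\ge 2$. Then all graphs of sufficiently large chromatic number contain a subdivision of $F$ in which each $P_e$ has length $r_e$ modulo $q_e$.
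\end{theorem}

For a digraph $D$, the role of the chromatic number is played by the \emph{dichromatic number} $\dic(D)$, the least number of colors in a vertex-coloring with no monochromatic directed cycle~\cite{neumannlara}. Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e proved that it, too, forces subdivisions.

\begin{theorem}[Aboulker et al.~\cite{aboulker}]\label{thm:aboulker}
If $F$ is a digraph with $n$ vertices and $m$ arcs, then every digraph $D$ with $\dic(D)>4^m(n-1)$ contains a subdivision of $F$.
\end{theorem}

The subject of this note is Steiner's common extension of these two existence results. He states it for $q_e\ge 2$. We also admit the modulus $1$, which imposes no condition on the path but is essential for our induction.

\begin{theorem}[Steiner~\cite{steiner}]\label{thm:main}
Suppose each arc $e$ of a digraph $F$ carries integers $r_e$ and $q_e\ge 1$. Then there is an integer $N$ such that every digraph $D$ with $\dic(D)\ge N$ contains a subdivision of $F$ in which each $P_e$ has length $r_e$ modulo $q_e$.
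\end{theorem}

As observed in~\cite{steiner}, Theorem~\ref{thm:thomassen} follows by orienting $F$ and replacing each edge of the host graph by two opposite arcs. Kwon and Lian~\cite{kwonlian} extended Theorem~\ref{thm:main}, by a longer argument, to digraphs with prescribed sets of arcs.

\medskip

Steiner's proof, the simplest one we know of, adds the arcs of $F$ one at a time. For each arc it constructs a set of large dichromatic number in which any two vertices are joined, through the outside, by paths of all residues. The main work is to build a gadget for adjusting the residue (Lemma~8 in~\cite{steiner}). This involves splitting off a critical subdigraph, finding a long cycle in the remainder by a separate result, and routing a path from that cycle to the critical subdigraph. Each arc takes three breadth-first search (BFS) layerings in all.

Our proof does without this construction. We keep Steiner's idea of adjusting a length by choosing where to enter a path that lies inside a BFS layer. The new point is that \emph{the induction hypothesis can supply this path}, already attached to the correct branch-vertex and disjoint from the rest of the subdivision. We simply make it part of the digraph to be subdivided. The critical subdigraph, the long cycle and the third layering all become unnecessary, and only the two layerings behind Theorem~\ref{thm:aboulker} remain.

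Stopping the induction early and finishing greedily also gives an explicit bound.

\begin{corollary}\label{cor:bound}
If $F$ has $n$ vertices and $m\ge 1$ arcs, then Theorem~\ref{thm:main} holds with
$$N=4^m\Big(n-1+\sum_{e\in A(F)}(q_e-1)\Big)+1.$$
\end{corollary}

When all moduli are $1$, this is the bound of Theorem~\ref{thm:aboulker}. When all moduli equal $q\ge2$, it is smaller than the value $8^mn+\frac47(8^m-1)(q-1)$ given by the proof in~\cite{steiner}.

\medskip

\paragraph{\textbf{Terminology and notation.}} Digraphs are finite and non-empty and have no loops or parallel arcs; opposite arcs are allowed. We write $V(D)$ and $A(D)$ for the sets of vertices and arcs of $D$, and $D[X]$ for the subdigraph induced by $X$. From now on walks, paths and cycles are directed. The length of a path $P$, which may be zero, is $\ell(P)$. A \emph{$Y$-path} has two distinct ends in the set $Y$ and no internal vertex in $Y$. A \emph{$k$-coloring} is a vertex-coloring with at most $k$ colors and no monochromatic cycle. We abbreviate ``strongly connected'' to \emph{strong}.

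\section{Proof of Theorem~\ref{thm:main}}

We begin with the BFS layering argument of Aboulker et al.~\cite{aboulker}, and include its proof.

\begin{lemma}\label{lemma:layer}
Let $k\ge 1$ be an integer, let $D$ be a strong digraph with $\dic(D)>2k$, and let $v\in V(D)$. Then there is a set $X$ of vertices, all at the same distance from $v$, such that $D[X]$ is strong and $\dic(D[X])>k$. The same holds for distances to $v$.
\end{lemma}

\begin{proof}
Partition $D$ into layers according to the distance from $v$, and suppose that each strong component of each layer has a $k$-coloring. Label every vertex with its color and the parity of its distance from $v$. As $\dic(D)>2k$, all vertices of some cycle $C$ get the same label. Along an arc the distance from $v$ grows by at most one, so by parity it never grows along $C$. Hence it is constant on $C$. Thus $C$ is a monochromatic cycle in one strong component of one layer, a contradiction. For distances to $v$, reverse all arcs.
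\end{proof}

Next we apply Lemma~\ref{lemma:layer} once in each direction. This construction is also known: see~\cite{aboulker}, Corollary~6 in~\cite{steiner} for its first half, and Lemma~3.4 in~\cite{kwonlian}. We need only notice that the length of the resulting path does not depend on its last vertex.

\begin{lemma}\label{lemma:equal}
Let $k\ge 1$ be an integer and let $D$ be a digraph with $\dic(D)>4k$. Then there are a set $Y\subseteq V(D)$ with $\dic(D[Y])>k$ and integers $d(a)$, $a\in Y$, such that for all distinct $a,z\in Y$ there is a $Y$-path of length $d(a)$ from $a$ to $z$.
\end{lemma}

\begin{proof}
Every cycle lies in a strong component, so we may assume that $D$ is strong. Fix a vertex $v$. Lemma~\ref{lemma:layer} gives a set $X$ of vertices at a common distance \emph{to} $v$ such that $D[X]$ is strong and $\dic(D[X])>2k$. Let $R$ be a shortest path from $v$ to $X$, and let $x$ be its last vertex. Applied to $D[X]$, Lemma~\ref{lemma:layer} gives a set $Y\subseteq X$ with $\dic(D[Y])>k$ whose vertices have a common distance $j$ \emph{from} $x$ in $D[X]$. Since $|X|,|Y|\ge 2$, we have $v\notin X$ and $x\notin Y$.

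Let $a\in Y$. A shortest path from $a$ to $v$ meets $X$ only in $a$, as its other vertices are closer to $v$. Followed by $R$, it forms a walk from $a$ to $x$ with no internal vertex in $X$. This walk contains a path $P$ from $a$ to $x$ with $V(P)\cap X=\{a,x\}$. Put $d(a):=\ell(P)+j$. For any $z\in Y\setminus\{a\}$, a shortest path $Q$ from $x$ to $z$ in $D[X]$ has length $j$ and meets $Y$ only in $z$. So $P$ and $Q$ share only $x$, and $P\cup Q$ is the required $Y$-path.
\end{proof}

We are ready for the induction. Call a subdivision \emph{good} if it satisfies the prescribed congruences. Say that an integer $k\ge1$ \emph{suffices} for $F$, with its given residues and moduli, if every digraph of dichromatic number greater than $k$ contains a good subdivision of $F$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that some integer suffices for $F$, by induction on $\sum_{e\in A(F)}q_e$. If $F$ has no arcs, then $|V(F)|$ suffices.

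Otherwise, choose an arc $f=(u,w)$ and put $q:=q_f$. Form $F'$ from $F$ by deleting $f$ and attaching a path of length $q-1$ that ends at $w$ and whose other vertices are new. Give each new arc modulus $1$ and residue $0$. The sum of the moduli has dropped by exactly one, so some $k$ suffices for $F'$. We claim that $4k$ suffices for $F$.

Let $\dic(D)>4k$, and take $Y$ and $d$ from Lemma~\ref{lemma:equal}. Then $D[Y]$ contains a good subdivision of $F'$. It consists of a good subdivision $H$ of $F-f$ and a path $T$ of length at least $q-1$ that ends at $b_w$ and is otherwise disjoint from $H$. Choose $t\in\{0,\ldots,q-1\}$ with
$$d(b_u)+t\equiv r_f \pmod q,$$
and let $z$ be the vertex $t$ steps before $b_w$ on $T$. Since $b_u\notin V(T)$, there is a $Y$-path of length $d(b_u)$ from $b_u$ to $z$. Its internal vertices avoid $H\cup T$, which lies in $D[Y]$. Continuing it along $T$ therefore gives a path of length $d(b_u)+t$ from $b_u$ to $b_w$ that meets $H$ only in its ends. Adding this path to $H$ yields a good subdivision of $F$.
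\end{proof}

This completes the proof of the theorem. It remains to verify the explicit bound.

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
Apply the replacement above to each of the $m$ original arcs of $F$ in turn. The resulting digraph $F^*$ consists of $V(F)$ and $m$ pendant paths. It has $K:=n+\sum_{e\in A(F)}(q_e-1)\ge 2$ vertices, and all its moduli are $1$. Each replacement costs a factor of $4$, so it is enough to show that $K-1$ suffices for $F^*$.

Let $\dic(D)\ge K$. By deleting vertices, we may assume that $D-y$ has a $(K-1)$-coloring for every vertex $y$. Then $y$ has at least $K-1$ in-neighbors, since otherwise we could extend the coloring by giving $y$ a color absent from them. Place the vertices of $F$ at distinct vertices of $D$, and grow the pendant paths backwards, one vertex at a time. Each step needs an unused in-neighbor of a vertex already placed, and one exists because at most $K-2$ other vertices are in use. Hence $D$ contains $F^*$.
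\end{proof}

\begin{thebibliography}{9}

\bibitem{aboulker}
P.~Aboulker, N.~Cohen, F.~Havet, W.~Lochet, P.~F.~S.~Moura and S.~Thomass\'e.
Subdivisions in digraphs of large out-degree or large dichromatic number.
\emph{Electron. J. Combin.} 26(3) (2019), P3.19.

\bibitem{kwonlian}
O.~Kwon and X.~Lian.
On a variant of dichromatic number for digraphs with prescribed sets of arcs.
arXiv:2307.05897, 2023.

\bibitem{mader}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{neumannlara}
V.~Neumann-Lara.
The dichromatic number of a digraph.
\emph{J. Combin. Theory Ser. B} 33 (1982), 265--270.

\bibitem{steiner}
R.~Steiner.
Subdivisions with congruence constraints in digraphs of large chromatic number.
arXiv:2208.06358, 2022.

\bibitem{thomassen}
C.~Thomassen.
Graph decomposition with applications to subdivisions and path systems modulo $k$.
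\emph{J. Graph Theory} 7 (1983), 261--271.

\end{thebibliography}

\end{document}
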